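\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title{A Short Proof of the Convergence of Petviashvili's Method\\
  for the Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Olson, Shukla, Simpson \&
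  Spirn that Petviashvili's method for
  $\phi-\Delta\phi=\abs{\phi}^{p-1}\phi$, with Dirichlet conditions on
  a bounded convex domain, converges along a subsequence from every
  nonzero starting guess.  It rests on a single inequality of
  Pythagorean type for the normalized iterates.  The proof covers
  every admissible stabilizing exponent and gives convergence in
  $W^{2,2}$ in every dimension.  We also show that the smoothness
  asserted in the original theorem holds exactly when $p$ is an odd
  integer, and we obtain the sharp substitute for all other $p$.
\end{abstract}

\section{Introduction}

Standing waves $u(x,t)=e^{it}\phi(x)$ of the nonlinear Schr\"odinger
equation
\[
  iu_t+\Delta u+\abs{u}^{p-1}u=0
\]
are usually computed on a bounded domain $\Omega\subset\R^d$.  With a
Dirichlet condition, a real profile $\phi$ must satisfy
\begin{equation}
  \label{e:bvp}
  \phi-\Delta\phi=\abs{\phi}^{p-1}\phi\quad\text{in }\Omega,
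  \qquad \phi|_{\partial\Omega}=0.
\end{equation}
A useful solver has to stay away from the solution $\phi=0$, even when
it is started from a poor guess.  Olson, Shukla, Simpson \& Spirn
\cite{OSSS} proved that Petviashvili's method does so.  The purpose of
this paper is to simplify their proof.

\subsection{Petviashvili's Method \& Related Algorithms}

The method, introduced in \cite{Pet}, generates a sequence
$u_{n+1}=\calA(u_n)$, where
\begin{equation}
  \label{e:iter}
  \calA(u)=M[u]^\gamma(I-\Delta)^{-1}\bigl(\abs{u}^{p-1}u\bigr),
  \qquad
  M[u]=\frac{\norm{u}_{H^1}^2}{\norm{u}_{L^{p+1}}^{p+1}}.
\end{equation}
Its local convergence on the line was established by Pelinovsky \&
Stepanyants \cite{PS}.  More general stabilizing factors than
$M[u]^\gamma$ were studied in \cite{AD}.

Since $M[u]^\gamma$ is a positive number, \eqref{e:iter} agrees with
nonlinear inverse iteration up to the scaling of the iterates.  That
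algorithm has a literature of its own.  It includes Boyd's power
method for matrix norms \cite{Boyd}, the generalized power method of
\cite{JNRS}, inverse iteration for the $p$-Laplacian \cite{HL}, and
the Banach space treatments \cite{Ercole,LFT}.

\subsection{Main Results \& Relations to Other Work}

The hypotheses are those of \cite{OSSS}.

\begin{assumption}
  \label{a:domain}
  The set $\Omega\subset\R^d$ is open, bounded, and convex.
\end{assumption}

\begin{assumption}
  \label{a:p}
  We have $p>1$ and $(d-2)p<d+2$.  The second condition is equivalent
  to $\frac{p-1}{p+1}<\frac2d$.
\end{assumption}

\begin{assumption}
  \label{a:gamma}
  We have $1<\gamma<\frac{p+1}{p-1}$.  Equivalently,
  $\alpha\equiv p-\gamma(p-1)$ satisfies $\abs{\alpha}<1$.
\end{assumption}

The value $\gamma_\star=p/(p-1)$ corresponds to $\alpha=0$.  The local
theory needs one more condition, which concerns a given nontrivial
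solution $\phi$.

\begin{assumption}
  \label{a:spec}
  The operator $Kh=(I-\Delta)^{-1}(p\abs{\phi}^{p-1}h)$ on $H^1_0$ has
  $p$ as a simple eigenvalue, and the rest of its spectrum lies in
  $(-\infty,1)$.
\end{assumption}

We begin with the local result, \cite[Theorem 1.1]{OSSS}.

\begin{theorem}[Strong Local Convergence]
  \label{t:local}
  Let Assumptions \ref{a:domain}--\ref{a:gamma} hold, and let $\phi$
  be a nontrivial solution of \eqref{e:bvp} satisfying Assumption
  \ref{a:spec}.  There are $\theta\in(0,1)$ and a ball about $\phi$ in
  $H^1_0$ such that, for $u_0$ in this ball and all $n$,
  \[
    \norm{u_n-\phi}_{H^1}\le\theta^n\norm{u_0-\phi}_{H^1}.
  \]
\end{theorem}

Our main concern is the global result.

\begin{theorem}[Subsequential Global Convergence]
  \label{t:global}
  Let Assumptions \ref{a:domain}--\ref{a:gamma} hold, and let
  $u_0\in H^1_0$ be nonzero.  Every subsequence of the iterates has a
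  further subsequence $\{u_{n_k}\}$ that converges strongly in $H^1_0$
  to a nontrivial solution $\phi$ of \eqref{e:bvp}.  Moreover:
  \begin{itemize}
  \item $\phi\in W^{2,2}\cap L^\infty$, and $u_{n_k}\to\phi$ in
    $W^{2,2}$.
  \item Suppose that $d=1$ or that $\partial\Omega$ is smooth.  Then
    $u_{n_k}\to\phi$ in $C^\ell(\overline\Omega)$ for every integer
    $0\le\ell<p+2$.  If $p$ is an odd integer, this holds for every
    $\ell$, and $\phi\in C^\infty(\overline\Omega)$.
  \end{itemize}
\end{theorem}

\begin{corollary}
  \label{c:combo}
  If one of these limits $\phi$ satisfies Assumption \ref{a:spec},
  then the full sequence converges to $\phi$ in $H^1_0$.
\end{corollary}

In \cite[Theorem 1.2]{OSSS}, only $\gamma=\gamma_\star$ is allowed,
and for $d\ge3$ the limit is placed in $W^{2,\kappa}$ with
$\kappa=\min\{2,\frac{2d}{p(d-2)}\}$.  In these respects Theorem
\ref{t:global} is stronger.  On the other hand, the second item is
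stated there for all even $\ell$, with $\phi\in C^\infty$, whatever
the value of $p$.  We prove that statement only for odd integers $p$,
because \emph{it is false for every other $p$}.  Proposition
\ref{p:sharp} shows that the restriction $\ell<p+2$ cannot then be
relaxed, even in the interior of $\Omega$.

The key to our proof is that the normalized iterates
$z_n=u_n/\norm{u_n}_{L^{p+1}}$ satisfy
\begin{equation}
  \label{e:key}
  \norm{z_{n+1}}_{H^1}^2+\norm{z_{n+1}-z_n}_{H^1}^2\le\norm{z_n}_{H^1}^2.
\end{equation}
This follows from one application of H\"older's inequality.  It shows
at once that the $z_n$ are bounded and that their increments vanish.
In \cite{OSSS}, the corresponding facts come from four sequential
inequalities, two-sided growth estimates, and bounds on the product
$\prod M[u_n]$.  Compactness is then drawn from second order elliptic
estimates, which we do not need for convergence in $H^1_0$.

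The closest earlier argument is that of Ercole \cite{Ercole}.  Applied
to the spaces $H^1_0$ and $L^{p+1}$, his theorem concerns the same
sequence $z_n$, and gives a subsequence converging to a multiple of a
solution.  He passes to a weak limit, proves that no norm is lost, and
appeals to uniform convexity.  He then repeats this for the shifted
subsequence, and identifies the two limits through the case of
equality in a H\"older-type inequality.  With \eqref{e:key}, these
steps reduce to one use of Rellich's theorem.  The saving comes from
the Hilbert structure, which Ercole does not assume.  The amplitudes
of the iterates \eqref{e:iter} and their regularity lie outside the
scope of his paper.

The normalization, the use of H\"older's inequality, and the
monotonicity of $\norm{z_n}_{H^1}$ are not new.  All three are in
\cite{Ercole}, and the last two are in \cite[Lemma 4.1]{OSSS}.  Both
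papers go on to estimate an inner product by the product of the norms,
whereas we keep the inner product, and with it the middle term of
\eqref{e:key}.  Estimates that control squared increments by the
change in an objective are familiar for other schemes; see \cite{JNRS}
in finite dimensions and \cite{LWZ} for an $L^{p+1}$-normalized
gradient flow.  Our proof of Theorem \ref{t:local} is a condensed form
of the linearization argument of \cite{PS,OSSS}, and the regularity
argument is a standard bootstrap.

\subsection{Outline}

Section \ref{s:prelim} collects notation and linear estimates.
Theorem \ref{t:local} is proved in Section \ref{s:local}.  Theorem
\ref{t:global} is proved in Section \ref{s:global}, which does not
depend on Section \ref{s:local}.  The examples of Section
\ref{s:examples} show that the ranges of $\ell$ and $\gamma$ are
sharp, and Section \ref{s:disc} contains closing remarks.

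\section{Preliminary Results}
\label{s:prelim}

All functions are real valued, and
$\inner{u}{v}_{H^1}=\int_\Omega (uv+\nabla u\cdot\nabla v)$.  We write
\[
  \calL=I-\Delta,\qquad N(t)=\abs{t}^{p-1}t,\qquad Tu=\calL^{-1}N(u),
\]
where $\calL^{-1}f\in H^1_0$ is the weak solution of the Dirichlet
problem.  Thus $\calA(u)=M[u]^\gamma Tu$, and the weak solutions of
\eqref{e:bvp} are the fixed points of $T$.

\subsection{Properties of the Iteration Method}

By Assumption \ref{a:p} and Rellich's theorem, $H^1_0$ embeds
compactly in $L^{p+1}$.  By duality,
$\calL^{-1}:L^{(p+1)/p}\to H^1_0$ is bounded.  The map
$N:L^{p+1}\to L^{(p+1)/p}$ is continuous, by H\"older's inequality and
the bound $\abs{N(s)-N(t)}\le p(\abs{s}+\abs{t})^{p-1}\abs{s-t}$.
Hence $T:L^{p+1}\to H^1_0$ is continuous, and
\begin{equation}
  \label{e:T}
  \inner{Tu}{v}_{H^1}=\int_\Omega N(u)\,v\qquad\text{for all }v\in H^1_0.
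\end{equation}
Taking $v=u$ shows that $Tu\ne0$ for nonzero $u\in H^1_0$.  The
iterates of a nonzero $u_0$ are therefore well defined and nonzero.

\subsection{Linear Elliptic Estimates}

The following classical facts are used only for the two regularity
statements in Theorem \ref{t:global}.

\begin{lemma}
  \label{l:linear}
  Under Assumptions \ref{a:domain} and \ref{a:p}, $\calL^{-1}$ is
  bounded
  \begin{enumerate}
  \item[(a)] from $L^a$ to $L^b$, if $\frac{p+1}{p}\le a\le b\le\infty$
    and $\frac1a-\frac1b<\frac2d$;
  \item[(b)] from $L^2$ to $W^{2,2}$;
  \item[(c)] from $L^\infty$ to $C^1(\overline\Omega)$, and from
    $C^{j,\beta}(\overline\Omega)$ to $C^{j+2,\beta}(\overline\Omega)$
    for integers $j\ge0$ and $0<\beta<1$, if $d=1$ or
    $\partial\Omega$ is smooth.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $k_t$ be the heat kernel on $\R^d$, so that
  $G=\int_0^\infty e^{-t}k_t\,dt\ge0$ is the fundamental solution of
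  $\calL$.  Define $s$ by $1-\frac1s=\frac1a-\frac1b$.  Since
  $\norm{k_t}_{L^s}=Ct^{-\frac d2(1-\frac1s)}$, we have
  $G\in L^s(\R^d)$.  Extend $f\in L^a$ by zero.  Then $w=G*\abs{f}$ is
  a nonnegative $H^1(\R^d)$ solution of $\calL w=\abs{f}$, so
  $\abs{\calL^{-1}f}\le w$ in $\Omega$ by the weak maximum principle.
  Young's inequality gives (a).

  Part (b) is the $W^{2,2}$ regularity theorem for convex domains
  \cite[Theorem 3.2.1.2]{Grisvard}.  Part (c) consists of the
  $W^{2,q}$ theory with $q>d$ \cite[Theorem 9.15]{GT}, followed by
  Morrey's embedding, and the Schauder theory \cite[Theorems 6.14 and
  6.19]{GT}.  In each case the closed graph theorem supplies the norm
  bound.  For $d=1$, (b) and (c) can be read off from the equation
  $v''=v-f$.
\end{proof}

\section{Local Convergence}
\label{s:local}

\begin{proof}[Proof of Theorem \ref{t:local}]
  By \eqref{e:T}, $M[\phi]=1$, so $\calA(\phi)=\phi$.  The identity
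  $\inner{Kh}{g}_{H^1}=p\int_\Omega\abs{\phi}^{p-1}hg$ shows that $K$
  is bounded, self-adjoint, and nonnegative on $H^1_0$, with
  $K\phi=p\phi$.  Since $N$ is homogeneous and $C^1$, for each
  $\varepsilon>0$ there is $C_\varepsilon$ with
  \[
    \abs{N(s+t)-N(s)-N'(s)t}\le\varepsilon\abs{s}^{p-1}\abs{t}
    +C_\varepsilon\abs{t}^p\qquad(s,t\in\R).
  \]
  By H\"older's inequality, $T$ is therefore Fr\'echet differentiable
  at $\phi$, with derivative $K$.  Differentiating
  $M[u]=\inner{u}{u}_{H^1}/\inner{Tu}{u}_{H^1}$ gives
  $M'[\phi]h=(1-p)\inner{\phi}{h}_{H^1}/\norm{\phi}_{H^1}^2$.  Hence
  \[
    \calA'(\phi)=K-\gamma(p-1)P,
  \]
  where $P$ is the $H^1$-orthogonal projection onto the span of
  $\phi$.

  This operator multiplies $\phi$ by $\alpha$, and it agrees with $K$
  on the invariant subspace $\phi^\perp$.  The spectrum of
  $K|_{\phi^\perp}$ is a compact subset of $[0,1)\cup\{p\}$.  It omits
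  $p$, because an isolated point of the spectrum of a self-adjoint
  operator is an eigenvalue, and $p$ is simple for $K$.  Thus
  $\norm{\calA'(\phi)}<1$.  Choose $\theta$ with
  $\norm{\calA'(\phi)}<\theta<1$.  By the definition of the
  derivative,
  $\norm{\calA(u)-\phi}_{H^1}\le\theta\norm{u-\phi}_{H^1}$ on a small
  ball about $\phi$, and the theorem follows by induction.
\end{proof}

\section{Global Convergence}
\label{s:global}

Throughout this section, Assumptions \ref{a:domain}--\ref{a:gamma}
hold and $u_0\ne0$.

\subsection{Nonlinear Estimates}

Set
\[
  r_n=\norm{u_n}_{L^{p+1}},\qquad z_n=u_n/r_n,\qquad
  \lambda_n=\norm{z_n}_{H^1}^2.
\]
Then $M[u_n]=r_n^{1-p}\lambda_n$, so
$u_{n+1}=r_n^\alpha\lambda_n^\gamma\,Tz_n$.  With
$\mu_n=1/\norm{Tz_n}_{L^{p+1}}$, the iteration splits into
\begin{equation}
  \label{e:split}
  z_{n+1}=\mu_nTz_n,\qquad
  r_{n+1}=r_n^\alpha\,\lambda_n^\gamma/\mu_n.
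\end{equation}

\begin{lemma}
  \label{l:key}
  Inequality \eqref{e:key} holds for all $n\ge0$.
\end{lemma}

\begin{proof}
  Both $z_n$ and $z_{n+1}$ are unit vectors in $L^{p+1}$.  By
  \eqref{e:T} and H\"older's inequality,
  \[
    \inner{z_{n+1}}{z_n-z_{n+1}}_{H^1}
    =\mu_n\Bigl(1-\int_\Omega N(z_n)\,z_{n+1}\Bigr)\ge0.
  \]
  Now expand
  $\norm{z_n}_{H^1}^2=\norm{z_{n+1}+(z_n-z_{n+1})}_{H^1}^2$.
\end{proof}

\begin{proposition}
  \label{p:asymp}
  The sequence $\{u_n\}$ is bounded in $H^1_0$, the norms $r_n$ have a
  positive limit, and
  \[
    M[u_n]\to1,\qquad \norm{u_{n+1}-u_n}_{H^1}\to0.
  \]
\end{proposition}

\begin{proof}
  By \eqref{e:key}, $\lambda_n$ decreases to a limit $\lambda$, and
  $z_{n+1}-z_n\to0$ in $H^1_0$.  Sobolev's inequality gives
  $\lambda>0$.  By \eqref{e:T},
  $\mu_n=\inner{z_{n+1}}{z_n}_{H^1}$, which therefore also tends to
  $\lambda$.  Taking logarithms in \eqref{e:split},
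  \[
    \log r_{n+1}=\alpha\log r_n+(\gamma-1)\log\lambda+o(1).
  \]
  As $\abs{\alpha}<1$, it follows that
  $\log r_n\to\frac{\gamma-1}{1-\alpha}\log\lambda
  =\frac{1}{p-1}\log\lambda$.  All four claims now follow from
  $u_n=r_nz_n$ and $M[u_n]=r_n^{1-p}\lambda_n$.
\end{proof}

\subsection{Convergence and Regularity}

\begin{proof}[Proof of Theorem \ref{t:global}]
  {\bf Step 1.} By Proposition \ref{p:asymp} and Rellich's theorem,
  any subsequence has a further subsequence $\{u_{n_k}\}$ converging
  in $L^{p+1}$ to some $\phi\ne0$.  Since $T:L^{p+1}\to H^1_0$ is
  continuous,
  \[
    u_{n_k+1}=M[u_{n_k}]^\gamma\,Tu_{n_k}\to T\phi\quad\text{in }H^1_0.
  \]
  The increments vanish, so $u_{n_k}\to T\phi$ in $H^1_0$ as well.
  Hence $\phi=T\phi$, which proves the first assertion.

  \medskip\noindent{\bf Step 2.} Call a space $X$ \emph{good} if some
  tail of $\{u_n\}$ is bounded in $X$.  The factors $M[u_n]$ are
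  bounded.  So if $X$ is good and $T$ maps bounded subsets of $X$ to
  bounded subsets of $Y$, then $Y$ is good.

  We know that $L^{p+1}$ is good.  Fix
  $0<\delta<\frac2d-\frac{p-1}{p+1}$.  If $L^q$ is good and
  $q\ge p+1$, let $\frac1b=\max\{\frac1q-\delta,0\}$.  Then
  \[
    0\le\frac pq-\frac1b\le\frac{p-1}{q}+\delta<\frac2d,
  \]
  and Lemma \ref{l:linear}(a) with $a=q/p$ shows that $L^b$ is good.
  Repeating this finitely many times, we find that $L^\infty$ is good.

  Thus $\phi\in L^\infty$, and $\phi=T\phi\in W^{2,2}$ by Lemma
  \ref{l:linear}(b).  For large $k$ the functions $u_{n_k-1}$ are
  uniformly bounded, and they converge to $\phi$ in $L^2$.  As $N$ is
  locally Lipschitz,
  \[
    \calL u_{n_k}=M[u_{n_k-1}]^\gamma N(u_{n_k-1})\to N(\phi)=\calL\phi
    \quad\text{in }L^2.
  \]
  By Lemma \ref{l:linear}(b), $u_{n_k}\to\phi$ in $W^{2,2}$.

  \medskip\noindent{\bf Step 3.} Let $d=1$ or let $\partial\Omega$ be
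  smooth.  Fix $0<\beta<p+1-\lceil p\rceil$.  Then
  $N\in C^{j,\beta}_{\mathrm{loc}}(\R)$ for all integers $0\le j<p$,
  and for all $j\ge0$ if $p$ is an odd integer.  For these $j$, the
  chain rule shows that $N$ maps bounded subsets of
  $C^{j+1}(\overline\Omega)$ to bounded subsets of
  $C^{j,\beta}(\overline\Omega)$.  By Lemma \ref{l:linear}(c),
  $C^1(\overline\Omega)$ is good, and then, by induction on $j$, so is
  $C^{j+2,\beta}(\overline\Omega)$ for each of these $j$.  By the
  Arzel\`a--Ascoli theorem, a tail of $\{u_{n_k}\}$ is relatively
  compact in $C^{j+2}(\overline\Omega)$.  Its only possible limit
  point is $\phi$, so it converges to $\phi$ in that space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:combo}]
  Some $u_{n_k}$ lies in the ball of Theorem \ref{t:local}.  Apply
  that theorem with $u_{n_k}$ as the starting guess.
\end{proof}

\section{Examples}
\label{s:examples}

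\subsection{Loss of Smoothness}

When $p$ is not an odd integer, $N$ fails to be $C^j$ near zero for
every integer $j\ge p$.  This is not taken into account in the
repeated use of Schauder estimates in \cite[Proposition 4.3]{OSSS},
and it does limit the regularity of $\phi$.

\begin{proposition}
  \label{p:sharp}
  Let $\Omega=(-1,1)$, let $u_0\in H^1_0$ be odd and nonzero, and let
  Assumption \ref{a:gamma} hold.  Suppose that $p>1$ is not an odd
  integer, and let $\ell\ge p+2$ be an integer.  Then no subsequential
  limit of $\{u_n\}$ is of class $C^\ell$ near $x=0$.
\end{proposition}

\begin{proof}
  The map $\calA$ preserves oddness.  By Theorem \ref{t:global}, any
  subsequential limit $\phi$ is thus an odd, nontrivial, $C^2$
  solution of $\phi''=\phi-N(\phi)$.  We have $\phi(0)=0$, and so
  $\phi'(0)\ne0$ by uniqueness for the initial value problem.  If
  $\phi$ were $C^\ell$ near zero, it would have a $C^\ell$ local
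  inverse.  Then $N=(\phi-\phi'')\circ\phi^{-1}$ would be $C^{\ell-2}$
  near zero, which is impossible because $\ell-2\ge p$.
\end{proof}

For instance, if $p=2$ and $u_0=\sin\pi x$, then
$\phi'''=(1-2\abs{\phi})\phi'$ has a corner at the origin, and no
subsequence converges in $C^4$.

\subsection{The Range of the Stabilizing Exponent}

Let $\phi$ be a nontrivial solution, and take $u_0=t\phi$ with $t>0$
and $t\ne1$.  Homogeneity gives $u_n=t^{\alpha^n}\phi$.  The only
positive multiple of $\phi$ that solves \eqref{e:bvp} is $\phi$
itself.  So when $\abs{\alpha}\ge1$, no subsequence tends to a
nontrivial solution.  Assumption \ref{a:gamma} is therefore necessary,
as well as sufficient, for Theorem \ref{t:global}.

\section{Discussion}
\label{s:disc}

Convergence in $H^1_0$ used only the representation \eqref{e:T} and
the compact embedding of a Hilbert space in $L^{p+1}$.  That part of
Theorem \ref{t:global} consequently holds on every bounded open set.
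The same proof applies with a bounded nonnegative potential, or with a
Neumann condition on a bounded Lipschitz domain.

The proof also determines the energy
$E(\phi)=\frac12\norm{\phi}_{H^1}^2-\frac1{p+1}\norm{\phi}_{L^{p+1}}^{p+1}$
of the limits.  By the proof of Proposition \ref{p:asymp}, each limit
satisfies
$\norm{\phi}_{H^1}^2=\norm{\phi}_{L^{p+1}}^{p+1}=\lambda^{(p+1)/(p-1)}$.
All limits thus have the same energy, and $\lambda\le\lambda_0$ gives
\[
  E(\phi)\le\Bigl(\frac12-\frac1{p+1}\Bigr)
  M[u_0]^{\frac2{p-1}}\norm{u_0}_{H^1}^2.
\]
For $M[u_0]\le1$, this implies the bound on $E(\phi)$ obtained in
\cite[Section 4.3]{OSSS}.

Two questions raised in \cite{OSSS} are not settled here: whether the
full sequence converges without Assumption \ref{a:spec}, and whether
generic starting guesses lead to a ground state.

\begin{thebibliography}{99}

\bibitem{AD}
{\sc J.~\'Alvarez and A.~Dur\'an}, {\em Petviashvili type methods for
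  traveling wave computations: I. Analysis of convergence},
J. Comput. Appl. Math., 266 (2014), pp.~39--51.

\bibitem{Boyd}
{\sc D.~W. Boyd}, {\em The power method for $\ell^p$ norms}, Linear
Algebra Appl., 9 (1974), pp.~95--101.

\bibitem{Ercole}
{\sc G.~Ercole}, {\em Solving an abstract nonlinear eigenvalue problem
  by the inverse iteration method}, Bull. Braz. Math. Soc. (N.S.), 49
(2018); arXiv:1708.00116.

\bibitem{GT}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial
  Differential Equations of Second Order}, Springer, 2001.

\bibitem{Grisvard}
{\sc P.~Grisvard}, {\em Elliptic Problems in Nonsmooth Domains},
Pitman, 1985.

\bibitem{HL}
{\sc R.~Hynd and E.~Lindgren}, {\em Inverse iteration for $p$-ground
  states}, Proc. Amer. Math. Soc., 144 (2016), pp.~2121--2131.

\bibitem{JNRS}
{\sc M.~Journ\'ee, Yu.~Nesterov, P.~Richt\'arik, and R.~Sepulchre},
{\em Generalized power method for sparse principal component
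  analysis}, J. Mach. Learn. Res., 11 (2010), pp.~517--553.

\bibitem{LFT}
{\sc J.~Laubmann, M.~Friedrich, and D.~Tenbrinck}, {\em Duality
  perspective on nonlinear eigenproblems}, arXiv:2511.19188, 2025.

\bibitem{LWZ}
{\sc W.~Liu, T.~Wang, and X.~Zhao}, {\em Convergence analysis of
  $L^{p+1}$-normalized gradient flow for action ground state of
  nonlinear Schr\"odinger equation}, arXiv:2602.20820, 2026.

\bibitem{OSSS}
{\sc D.~Olson, S.~Shukla, G.~Simpson, and D.~Spirn}, {\em
  Petviashvilli's method for the Dirichlet problem}, J. Sci. Comput.,
66 (2016).  Statements and numbering are quoted from arXiv:1411.4153.

\bibitem{PS}
{\sc D.~E. Pelinovsky and Yu.~A. Stepanyants}, {\em Convergence of
  Petviashvili's iteration method for numerical approximation of
  stationary solutions of nonlinear wave equations}, SIAM
J. Numer. Anal., 42 (2004), pp.~1110--1127.

\bibitem{Pet}
{\sc V.~I. Petviashvili}, {\em Equation of an extraordinary soliton},
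Sov. J. Plasma Phys., 2 (1976).

\end{thebibliography}

\end{document}
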